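# Morin cobordism beyond the rationals: splittings, mod 2 homology, and elimination of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadykov studied the rational cohomology of the spectra $\mathbf A_r$ that classify oriented maps of fibre dimension $d>0$ with singularities $A_1,\dots,A_r$. For all $d$ and $r$, we determine the homotopy type of $\mathbf A_r$ after inverting only the prime 2, and we compute its mod 2 Betti numbers. We also find, integrally, the least $r$ for which every Morin map is Morin cobordant to an $A_r$-map. It is 3 when $d$ is odd. When $d$ is even no finite $r$ suffices, which we prove using Morava E-theory of height 2.

## 1. Introduction

Fix $d\ge1$, and put $n=d+1$ and $m=\lceil d/2\rceil$. We consider smooth maps $f\colon M\to N$ of closed manifolds with $\dim M-\dim N=d$ and $\dim N\ge2$, together with an orientation of $f^*TN-TM$. An *$A_r$-map* has only Morin singularities of types $A_1$ (fold), $A_2$ (cusp), $A_3$ (swallowtail), and so on up to $A_r$. The $A_\infty$-maps are the *Morin maps*.

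We use Sadykov's bordism principle ([S2]; the oriented form is stated in [S3]). It identifies the $A_r$-cobordism classes of $A_r$-maps to $N$ with the group $\mathbf A_r^0(N)$, compatibly with increasing $r$. Here $\mathbf A_r$ is a Thom spectrum with bottom cell in dimension $-d$, recalled in §2.

### Previous results

The main theorem of [S1] describes $H^*(\Omega^\infty\mathbf A_r;\mathbb Q)$ by listing the rational Betti numbers of $\mathbf A_r$. It implies that every Morin map is rationally Morin cobordant to a fold map. To my knowledge this is the best previous result for general $d$ and $r$. Torsion information was available in special cases.

- For $r=1$, Sadykov [S3] and Ando [An] proved integral splittings. Ikegami [Ik] computed the cobordism groups of Morse functions.
- Generalized Morse functions, a co-oriented analogue of $r=2$, were studied by Igusa [Ig], Cohen [Co] and Botvinnik–Madsen [BM].
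- Kalmár–Terpai [KT] and Fehér–Matszangosz [FM] found relations among the Stiefel–Whitney classes of fold and Morin maps.
- For odd $d$, Chess [Ch] showed that the mod 2 classes of the $A_k$-loci vanish for $k\ge4$. Elimination by unrestricted homotopy is the subject of [S4]; see Remark 4.1.

For the different case $d<0$, see Szűcs [Sz].

### New results

Write $X^\alpha$ for the Thom spectrum of a virtual bundle $\alpha$. Let $\gamma$ be the universal bundle and $MTSO(k)=BSO(k)^{-\gamma}$. Define three sequences of spectra, each beginning with the sphere spectrum in index 0:
$$\mathbf B_i=\Sigma^\infty BO(i)_+,\qquad \mathbf M_i=BO(2i)^{\gamma},\qquad \mathbf E_i=BO(2i)^{\det-1}.$$
When 2 is inverted, the swap splits $X\wedge X$ into eigensummands $(X\wedge X)^\pm$. For a sequence $X=(X_i)$ put
$$S_k^\pm(X)=\bigvee_{0\le i<j,\ i+j=k}X_i\wedge X_j\ \vee\ (X_{k/2}\wedge X_{k/2})^\pm ,$$
omitting the last term if $k$ is odd. For $k\geq1$, let $\bar S_k^\pm(X)$ be the same wedge without the term $i=0$.

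**Theorem A.** *After inverting 2,*
$$\mathbf A_\infty\simeq\begin{cases}\Sigma MTSO(d+1)\ \vee\ \Sigma\bigvee_{k=2}^m\bar S_k^+(\mathbf M),& d=2m,\\[3pt] \Sigma^2MTSO(d+2)\ \vee\ \Sigma\bigvee_{k=1}^m S_k^-(\mathbf M)\ \vee\ \Sigma\bar S_m^+(\mathbf E),& d=2m-1.\end{cases}$$
*For $1\le r<\infty$, again after inverting 2, we have $\mathbf A_r\simeq\mathbf A_\infty\vee\Sigma^r\mathbf R_r$, and the natural map to $\mathbf A_\infty$ is the projection. Here*
$$\mathbf R_r=S_d^+(\mathbf B),\quad S_d^-(\mathbf B),\quad S_{d/2}^-(\mathbf E),\quad S_{d/2}^+(\mathbf E)\qquad\text{for } r\equiv0,1,2,3\pmod 4$$
*respectively. The last two are understood to be contractible when $d$ is odd.*

This decomposes the cobordism groups together with all their odd torsion. For example, if $d=1$ and $r\equiv0,1\pmod4$, then $\mathbf A_r\simeq\Sigma^2MTSO(3)\vee\Sigma\mathbf M_1\vee S^r$ away from 2.

The next theorem is integral.

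**Theorem B.**

1. *If $d$ is odd and $3\le r<\infty$, then*
$$\mathbf A_r\simeq\mathbf A_\infty\vee\bigvee_{a=0}^{m-1}\Sigma^{\lceil r/2\rceil}\big(BO(a)\times BO(d-a)\big)^{\lfloor r/2\rfloor(\det\otimes\det)},$$
*and every Morin map is Morin cobordant to an $A_3$-map.*
2. *For every odd $d$, some Morin map is not Morin cobordant to an $A_2$-map. Its target can be taken to be $S^3$ if $d\ge3$, and $S^5$ if $d=1$.*
3. *For every even $d$ and every finite $r$, some Morin map to a stably parallelizable manifold is not Morin cobordant to an $A_r$-map.*

For the mod 2 homology, put
$$\beta_k(t)=\prod_{i=1}^k\frac1{1-t^i},\qquad \sigma_k=\frac12\sum_{a=0}^k\beta_a\beta_{k-a},\qquad \phi_j=\begin{cases}\beta_m(t^2),&j\text{ odd},\\ \frac{1+t}{1-t}\,\beta_m(t^2),&j\text{ even}.\end{cases}$$

**Theorem C.** *The Poincaré series of $H^*(\mathbf A_r;\mathbb F_2)$ is $t^{-d}(1-t)\beta_d+t\,z_r$, where*
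$$z_1=(1-t)\sigma_n+\begin{cases}\frac12(1+t)\phi_{m+1},&d\text{ odd},\\0,&d\text{ even},\end{cases}$$
$$z_2=(1-t)(\sigma_n-\sigma_d)+\tfrac12(1+t)\phi_{m+d},$$
*and, for $3\le r\le\infty$ (with $t^\infty=0$),*
$$z_r=(1-t^2)\beta_n-t(1-t)\sigma_n+(t+t^{r-1})\sigma_d+\begin{cases}\frac12t(1+t)\phi_{m+1},&d\text{ odd},\\ \frac12\big(t+(-1)^mt^{r-1}\big)\phi_0,&d\text{ even}.\end{cases}$$

### Comparison with the rational theorem

By Theorem A, $H_*(\mathbf A_r;\mathbb Z)$ has no odd torsion. Its ranks can be read off from the summands. With $\pi_i=\beta_i(t^4)$, the rational Poincaré series of $\mathbf B_i$, $\mathbf M_i$, $\mathbf E_i$ and the $MTSO$ summand are
$$\pi_{\lfloor i/2\rfloor},\qquad t^{4i}\pi_i,\qquad t^{2i}\pi_i,\qquad t^{-d}\pi_m .$$
If $X$ has series $f(t)$ concentrated in even degrees, then $(X\wedge X)^\pm$ has series $\frac12(f(t)^2\pm f(t^2))$. Thus Theorems A and C give the Betti numbers over every field. As for any spectrum of finite type, $H^*(\Omega_0^\infty\mathbf A_r;\mathbb Q)$ is free graded commutative on $H^{>0}(\mathbf A_r;\mathbb Q)$.

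For even $d$ this also corrects series printed in [S1], whose grading is ours shifted by $d$. Two instances are as follows.

- For $d=2$, the series of $\mathbf A_\infty$ in that grading is $1/(1-t^4)$, rather than $(1+t^7)/(1-t^4)$. The classes called $\tau_{1,p}$ there are coboundaries.
- For $d=4s\ge8$, the group $H^9(\mathbf A_\infty;\mathbb Q)\cong\mathbb Q$ is missing from [S1]. The argument there assumes that the Whitney sum map hits every swap-invariant polynomial in Pontryagin classes, but it misses $p_1p_1'$.

## 2. A model for $\mathbf A_r$

Let $K$ be the standard representation of $O(n)$ and let $C=\det K$. We use the same letters for associated bundles, identify Euclidean bundles with their duals, and write $X_{hG}$ for the Borel construction.

Let $J$ be the vector space of formal power series $g\colon K\to C$ without constant term. It has open invariant subsets $J_0\subset J_1\subset\dots\subset J_\infty$:

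- $J_0$ consists of the series with nonzero linear part.
- $J_r$ also contains the singular series of type $A_j$ with $j\le r$, that is, those equivalent to $\pm x_1^{j+1}\pm x_2^2\pm\dots\pm x_n^2$.
- $J_\infty$ consists of $J_0$ and all singular series whose Hessian has corank at most 1.

Each condition involves only a finite jet, and statements about submanifolds refer to finite jet spaces. Put
$$\mathbf P_r=\big((J_r)_{hO(n)}\big)^{C-K},\quad \mathbf T=BO(n)^{C-K},\quad Z_r=(J_r\setminus J_0)_{hO(n)},\quad \theta=K\otimes C+C-K.$$
The singular series form a linear subspace of $J$ with normal bundle $K\otimes C$. Hence $\mathbf P_r/\mathbf P_0\simeq Z_r^\theta$ and $\mathbf T/\mathbf P_0\simeq BO(n)^\theta$. Therefore
$$\operatorname{fib}(\mathbf P_r\to\mathbf T)\simeq\operatorname{fib}\big(Z_r^\theta\to BO(n)^\theta\big).\tag{2.1}$$

Let $Y$ be the Borel construction on the space of $C$-valued quadratic forms of corank exactly 1. Over $Y$ we have $K=V\oplus\lambda$, where $\lambda$ is the kernel of the form. Thus $\lambda=C\otimes\det V$.

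The components $Y_a$, for $0\le a\le d/2$, correspond to the unordered signatures $\{a,d-a\}$. Each is the classifying space of the stabilizer of a form with eigenvalues in $\{0,\pm1\}$. An element of this stabilizer is determined by its action on $V$. That action can be any orthogonal map preserving the form up to sign, and the sign is the character $C$. Consequently:

- If $a<d/2$, then $Y_a\simeq BO(a)\times BO(d-a)$ and $C$ is trivial on $Y_a$.
- If $d=2m$, then $Y_m\simeq BL$, where $L=O(m)\wr\mathbb Z/2\subset O(2m)$ and $C$ is the projection to $\mathbb Z/2$.

Define bundles over $Y$ by
$$W_r=\bigoplus_{j=2}^{r+1}C\otimes\lambda^{j}=W_1\oplus W_r',\qquad W'_r=\bigoplus_{j=3}^{r+1}C\otimes\lambda^{j}.$$

**Lemma 2.1.** *Let $1\le r<\infty$. Then $Z_\infty\setminus Z_r$ is equivalent to $Y$ and has normal bundle $W_r$ in $Z_\infty$. Hence $\mathbf P_\infty/\mathbf P_r\simeq Y^{\theta+W_r}$. The map $\mathbf P_\infty/\mathbf P_1\to\mathbf P_\infty/\mathbf P_r$ is induced by $W_1\subset W_r$. Moreover, $Z_r\setminus Z_1$ is equivalent to the sphere bundle $S(W'_r)$.*

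*Proof.* The forms of corank one are a hypersurface with normal bundle $C\otimes\lambda^2=W_1$.

Write a singular series with such a Hessian as $g(v,x)$, with $v\in V$ and $x\in\lambda$. Let $v(x)$ be the unique formal solution of $\partial_vg=0$ with $v(0)=0$, and write
$$g(v(x),x)=\sum_{j\ge3}a_jx^j,\qquad a_j\in C\otimes\lambda^j.$$
By the splitting lemma, $g\notin J_r$ exactly when $a_3=\dots=a_{r+1}=0$.

The series $v(x)$ does not depend on the coefficients of the pure powers $x^j$ in $g$. So replacing those coefficients by the $a_j$ is an equivariant change of fibre coordinates. In these coordinates $Z_\infty\setminus Z_1$ is a vector bundle over $Y$, and $Z_\infty\setminus Z_r$ is the kernel of its projection to $W_r'$. All the assertions follow by taking tubular neighbourhoods. ∎

The codimension of $J_\infty\setminus J_r$ tends to infinity with $r$, so $\mathbf P_\infty\simeq\operatorname{hocolim}\mathbf P_r$.

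We now recall $\mathbf A_r$ from [S2]. A formal map germ of corank one can be put in the form $(u,x)\mapsto(u,g(u,x))$, with $x\in\mathbb R^n$. Its contact type is $A_j$ if $g(0,x)$ has type $A_j$. Let $\mathcal S_\ell(r)$ be the space of pairs $(U,f)$ in which $U\subset\mathbb R^\infty$ is an oriented $\ell$-plane and $f\colon(\mathbb R^{\ell+d},0)\to(U,0)$ is a formal germ that is regular or of contact type $A_j$ with $j\le r$. Then $\mathbf A_r$ is the Thom spectrum of $U-\mathbb R^{\ell+d}$ over $\operatorname{hocolim}_\ell\mathcal S_\ell(r)$, and $\mathbf A_\infty=\operatorname{hocolim}\mathbf A_r$.

Restricting to germs that have a Morin normal form, as in [S1], removes a subset whose codimension tends to infinity with $\ell$. It gives the same spectrum.

The following comparison is a form of Kazarian's description of singularity strata by Borel constructions, which also underlies [S1].

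**Proposition 2.2.** *There are compatible maps $\mathbf P_r\to\mathbf A_r$, for $0\le r\le\infty$, that induce equivalences $\mathbf P_r/\mathbf P_0\simeq\mathbf A_r/\mathbf A_0$. For $r=0$ the map is the projection $MTSO(d)\wedge BO(1)_+\to MTSO(d)$.*

*Proof.* It suffices to treat finite $r$. Consider triples $(K,U,\psi)$, where $K\subset\mathbb R^{\ell+d}$ is an $n$-plane, $U$ is as above, and $\psi\colon K^\perp\to U$ is an isometric embedding. The orientations identify the line $C=U\ominus\psi(K^\perp)$ with $\det K$.

For fixed $K$, the pair $(U,\psi)$ amounts to an isometric embedding $K^\perp\oplus\det K\to\mathbb R^\infty$, which is a contractible choice. So as $\ell\to\infty$ the triples form a model of $BO(n)$, on which $U-\mathbb R^{\ell+d}=C-K$. Sending $g\in J_r$ to the germ $\psi\times g$ defines $\mathbf P_r\to\mathbf A_r$.

The space of singular germs in $\mathcal S_\ell(r)$ deformation retracts onto the singular germs of the form $\psi\times g$. We do this in three steps, each preserving the contact type.

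1. Put $K=\ker df$. Use polar decomposition and linear changes of source coordinates to make $df|_{K^\perp}$ an isometric embedding $\psi$.
2. Now $f(u,x)=(\psi(u+h(u,x)),g(u,x))$, with $h$ of order at least 2. Precompose with the inverse of $(u,x)\mapsto(u+sh(u,x),x)$ for $0\le s\le1$. This ends at a germ $(\psi u,g'(u,x))$.
3. Deform $g'(u,x)$ to $g'(0,x)$ by scaling $u$.

On both sides the normal bundle of the singular locus is $\operatorname{Hom}(K,C)$, and our map identifies these bundles. By the Thom isomorphism with local coefficients, $\mathbf P_r/\mathbf P_0\to\mathbf A_r/\mathbf A_0$ is an integral homology isomorphism. Both spectra are bounded below, so it is an equivalence.

Finally, taking the kernel of the differential identifies the regular germs with $BSO(d)$. The space $J_0$ is equivalent to the sphere of $K\otimes C$, on which $O(n)$ acts transitively with stabilizer $SO(d)\times O(1)$. This gives the case $r=0$. ∎

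We write
$$\kappa_r\colon\mathbf A_\infty\longrightarrow\mathbf A_\infty/\mathbf A_r\simeq Y^{\theta+W_r}$$
for the quotient map. A Morin map $f$ is Morin cobordant to an $A_r$-map exactly when $\kappa_r[f]=0$. If $\kappa_r$ is null, then
$$\mathbf A_r\simeq\mathbf A_\infty\vee\Sigma^{-1}Y^{\theta+W_r}.\tag{2.2}$$

## 3. Proof of Theorem A

In this section 2 is inverted, and homology has coefficients in $\Lambda=\mathbb Z[1/2]$. All spectra are bounded below, so homology isomorphisms are equivalences. In particular $\mathbf P_r\simeq\mathbf A_r$, by Proposition 2.2.

### 3.1. Standard facts

**(a)** Let $\tilde X\to X$ be a double cover with associated line bundle $\xi$. The transfer gives a section of $\tilde X^\alpha\to X^\alpha$, and $H_*(X^\alpha)$ is the module of coinvariants of the deck transformation. Also $\Sigma^\infty\tilde X_+\simeq\Sigma^\infty X_+\vee X^{\xi-1}$, where the summands carry the $+1$ and $-1$ eigenspaces in homology.

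**(b)** Suppose $\alpha$ and $\alpha'$ have the same $w_1$ and become isomorphic on a connected cover $\tilde X\to X$ of 2-power degree. Then $X^\alpha\simeq X^{\alpha'}$. Indeed, the composite $X^\alpha\to\tilde X^\alpha\cong\tilde X^{\alpha'}\to X^{\alpha'}$ of transfer and projection induces multiplication by plus or minus the degree under the Thom isomorphisms.

**(c)** We have $H^*(BO(k))=\Lambda[p_1,\dots,p_{\lfloor k/2\rfloor}]$. The cohomology twisted by $\det$ vanishes for odd $k$. For even $k$ it is the free module generated by the Euler class.

**(d)** The quotient map $BO(k)_+\to BO(k)/BO(k-1)\simeq BO(k)^\gamma$ has a stable section [MP]. Fix these sections and put $\mu_i=H_*(\mathbf M_i)$. By (c),
$$\mathbf B_a\simeq\bigvee_{2i\le a}\mathbf M_i,\qquad H_*(BO(a))=\bigoplus_{2i\le a}\mu_i,$$
compatibly with the maps $BO(a)\to BO(a+1)$. We also put $\varepsilon_i=H_*(\mathbf E_i)$. All these modules are free and concentrated in even degrees.

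### 3.2. Splitting off $\mathbf T$

The form $|x|^2$ lifts $BSO(n)\to BO(n)$ to $(J_1)_{hO(n)}$. Definite folds are used in the same way in [S3]. By (a), $\mathbf P_\infty\to\mathbf T$ has a section. So (2.1) gives
$$\mathbf A_\infty\simeq\mathbf T\vee\operatorname{fib}\big(Z_\infty^\theta\to BO(n)^\theta\big).\tag{3.1}$$

If $d$ is even, $BSO(n)\to BO(n)$ is a homology isomorphism, so $\mathbf T\simeq\Sigma MTSO(d+1)$. If $d$ is odd, (b) gives $\mathbf T\simeq BO(n)^{2-(K+C)}$. The map $BO(n)\to BSO(n+1)$ classifying $K\oplus C$ is then a homology isomorphism, so $\mathbf T\simeq\Sigma^2MTSO(d+2)$.

### 3.3. The singular locus

Let $Q$ be the space of real quadratic forms of corank at most 1 on $\mathbb R^n$, with the usual action of $O(n)$. Put $\tilde Z=Q_{hSO(n)}$. A point of $\tilde Z$ is an oriented $n$-plane with such a form. There are two commuting involutions: $\rho$ reverses the orientation, and $\iota$ negates the form.

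Discarding terms of degree greater than 2 gives $Z_\infty\simeq\tilde Z/\rho\iota$. The bundle $\theta$ pulls back to a trivial line on $\tilde Z$, and the deck transformation changes its orientation by $(-1)^{n+1}=(-1)^d$. Hence
$$H_{*+1}(Z_\infty^\theta)=\text{the coinvariants of }(-1)^d\rho\iota\text{ on }H_*(\tilde Z).\tag{3.2}$$

Next consider $\tilde Z/\rho=Q_{hO(n)}$. Cutting along the hypersurfaces of degenerate forms expresses it as an iterated double mapping cylinder. The vertex spaces are
$$v_a=BO(a)\times BO(n-a),\qquad 0\le a\le n,$$
and $v_a$ is joined to $v_{a+1}$ by the edge space $BO(a)\times BO(1)\times BO(d-a)$. The attaching maps add the kernel line to the positive or to the negative subspace. This is the analogue of Igusa's model [Ig] for generalized Morse jets.

*The eigenspace $\rho=+1$* is $H_*(Q_{hO(n)})$. Since $BO(1)$ is acyclic, (d) splits the Mayer–Vietoris complex as a sum over pairs $(i,j)$. The summand for $(i,j)$ is $\mu_i\otimes\mu_j$ tensored with the cellular chain complex of the interval whose vertices are the integers $a$ with $2i\le a\le n-2j$. So this eigenspace is
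$$\bigoplus_{i+j\le m}\mu_i\otimes\mu_j.\tag{3.3}$$
Each summand may be represented at any vertex of its interval. The involution $\iota$ acts by swapping the factors.

*The eigenspace $\rho=-1$* is the homology of $Q_{hO(n)}$ twisted by $\det K$. By (c), the edges contribute nothing, and $v_a$ contributes only when $a$ and $n-a$ are both even. So this eigenspace is zero for even $d$, and for odd $d$ it is
$$\bigoplus_{i+j=m}\varepsilon_i\otimes\varepsilon_j.\tag{3.4}$$
Again $\iota$ acts by the swap, because exchanging two even-dimensional summands preserves orientation.

Let $\tilde v_{2i}\subset\tilde Z$ be the double cover of $v_{2i}$. By (a), (b) and (d), the summands of (3.3) and (3.4) are realized by maps from $\mathbf M_i\wedge\mathbf M_j$ and $\mathbf E_i\wedge\mathbf E_j$ to $\Sigma^\infty(\tilde v_{2i})_+$. The involution in (3.2) acts as $(-1)^d$ times the swap on (3.3), and as the swap on (3.4). Put
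$$\mathbf X=\begin{cases}\bigvee_{k=0}^mS_k^+(\mathbf M),&d\text{ even},\\[2pt] \bigvee_{k=1}^mS_k^-(\mathbf M)\vee S_m^+(\mathbf E),&d\text{ odd}.\end{cases}$$
Since the vertex spaces consist of nondegenerate forms, we obtain maps
$$\Sigma\mathbf X\to Z_1^\theta\to Z_\infty^\theta,\tag{3.5}$$
and by (3.2) their composite is an equivalence.

Let $\mathbf X'\subset\mathbf X$ be $\bigvee_{j=0}^m\mathbf M_0\wedge\mathbf M_j$ for even $d$, and $\mathbf E_0\wedge\mathbf E_m$ for odd $d$. It is the $(-1)^d$-eigensummand of $\Sigma^\infty(\tilde v_0)_+=\Sigma^\infty BSO(n)_+$. Thus $\Sigma\mathbf X'\to BO(n)^\theta$ is an equivalence. The fibre in (3.1) is therefore $\Sigma(\mathbf X/\mathbf X')$. This proves the formula for $\mathbf A_\infty$.

### 3.4. Finite $r$

By (3.5), the map $Z_1^\theta\to Z_\infty^\theta$ has a section. Hence $Z_\infty^\theta\to\mathbf A_\infty/\mathbf A_1$ is null. Every $\kappa_r$ factors through this map, so (2.2) holds. It remains to show that $Y^{\theta+W_r}\simeq\Sigma^{r+1}\mathbf R_r$.

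The bundle $\theta+W_r$ has rank $r+1$ and orientation character
$$\chi=C^{d+r}\lambda^{\lfloor r/2\rfloor}.$$

*Suppose $r\equiv0,1\pmod4$.* By (b), each $Y_a$ with $a<d/2$ contributes $\Sigma^{r+1}\mathbf B_a\wedge\mathbf B_{d-a}$. If $d=2m$, apply (a) to the double cover $BO(m)^2\to BL$. Since $\chi(\text{swap})=(-1)^r$, the component $Y_m$ contributes $\Sigma^{r+1}(\mathbf B_m\wedge\mathbf B_m)^{\pm}$ with sign $(-1)^r$.

*Suppose $r\equiv2,3\pmod4$.* By (b) and (c), a component $Y_a$ contributes only if $a=2i$ and $d-a=2j$ are both even. For $i<j$ it contributes $\Sigma^{r+1}\mathbf E_i\wedge\mathbf E_j$. For $i=j$ we have $\lambda(\text{swap})=-1$, so $\chi(\text{swap})=(-1)^{r+1}$. The contribution is then $\Sigma^{r+1}(\mathbf E_i\wedge\mathbf E_i)^\pm$ with sign $(-1)^{r+1}$.

These are the four cases in the statement. ∎

## 4. Proof of Theorem B

### 4.1. Part 1

For odd $d$, the bundle $C$ is trivial on all of $Y$. This is Chess's observation [Ch]. If $r\ge3$, then $W'_r$ contains the trivial line $C\otimes\lambda^4$. So the map $Y^{\theta+W_1}\to Y^{\theta+W_r}$ is null, and hence so is $\kappa_r$.

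Now use (2.2), noting that on $Y$ we have $\theta=1$ and $W_r=\lceil r/2\rceil+\lfloor r/2\rfloor\lambda$. ∎

### 4.2. Part 2

It suffices to show that $\kappa_2$ is nonzero on $\pi_3$ when $d\ge3$, and on $\pi_5$ when $d=1$.

**The case $d\ge3$.** Let $T=S^1\times\mathbb{RP}^1$, with angle coordinate $s$ on the first factor and Möbius bundle $\tau$ on the second. On the oriented bundle $\tau\oplus\mathbb R\oplus\tau\oplus\mathbb R^{n-3}$, consider the forms
$$\cos(s)\,x_1^2+\sin(s)\,x_2^2+x_3^2+\dots+x_n^2.$$
They define a map $T\to\tilde Z$, and hence a map $\Sigma^{\infty+1}T_+\to Z_\infty^\theta$.

Let $\alpha\in\pi_3(Z_\infty^\theta)$ be the image of the product of the reduced stable fundamental classes of the two circles. The map $T\to BSO(n)$ factors through $\mathbb{RP}^1$, so $\alpha$ maps to zero in $\pi_3(BO(n)^\theta)$. By (2.1), it lifts to $\pi_3(\mathbf P_\infty)$. This gives an element $\tilde\alpha\in\pi_3(\mathbf A_\infty)$.

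The family is transverse to the hypersurface of degenerate forms. It meets the semidefinite component $Y_0$ in exactly two circles: $s=0$, where $\lambda$ is trivial, and $s=\pi/2$, where $\lambda=\tau$. Over $Y_0$ we have $W_2=W_1\oplus\lambda$. So the mod 2 Thom class of $Y_0^{\theta+W_2}$ evaluates on $\kappa_2\tilde\alpha$ as the sum of the values of $w_1(\lambda)$ on these circles. That sum is 1.

**The case $d=1$.** Here $Y=B\{\pm1\}=\mathbb{RP}^\infty$, and $Z_\infty$ is the double mapping cylinder of
$$BSO(2)\leftarrow Y\to BG,\qquad G=\{\pm1\}\times\langle\text{swap}\rangle.$$
Thus $\mathbf A_\infty/\mathbf A_1\simeq\Sigma Y^\theta\simeq\Sigma^{\infty+2}\mathbb{RP}^\infty_+$. Up to signs, the connecting map to $\Sigma(\mathbf A_1/\mathbf A_0)$ is induced by the two attaching maps.

Let $x$ generate $\pi_3^s(\mathbb{RP}^\infty)\cong\mathbb Z/8$ [Li], and regard it as an element of $\pi_5(\mathbf A_\infty/\mathbf A_1)$. The first attaching map kills $x$, because $\pi_3^s(\mathbb{CP}^\infty)=0$.

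Over $BG$ the nondegenerate form gives $K\otimes C\cong K$, so $\theta\cong C$. Hence $BG^\theta\simeq\Sigma^\infty\mathbb{RP}^\infty_+\wedge\mathbb{RP}^\infty$. Up to an automorphism of its source, the second attaching map is the identity of $\mathbb{RP}^\infty_+$ smashed with the inclusion $S^1\to\mathbb{RP}^\infty$. This inclusion has stable order 2, so the second attaching map kills $2x$.

The boundary of $2x$ in $\pi_4(\mathbf A_1)$ therefore comes from $\pi_4(\mathbf A_0)=\pi_4(S^{-1})=\pi_5^s=0$. So $2x$ lifts to $\pi_5(\mathbf A_\infty)$.

Finally, $\mathbf A_\infty/\mathbf A_2\simeq\Sigma^2(\mathbb{RP}^\infty)^\lambda$, and the zero section $\mathbb{RP}^\infty\to(\mathbb{RP}^\infty)^\lambda$ is an equivalence. Hence $\kappa_2$ sends the lift to $2x\ne0$. ∎

**Remark 4.1.** The main statement of [S4] is that, for odd $d$, a Morin map of orientable manifolds is *homotopic* to a cusp map. Part 2 does not contradict that statement, since a homotopy need not be Morin. It does contradict a lemma in that paper, which says that $\lambda$ is always trivial along the closure of the cusp set. That lemma fails for the Morin map
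$$(\vartheta,s,x,y)\mapsto\big(\vartheta,\ s,\ x^4+sx^2+x\sin(\vartheta/2)+|y|^2\big)\in S^1\times\mathbb R^2.$$
Its source is the orientable quotient of $\mathbb R^{3+d}$ by $(\vartheta,x,y_1)\sim(\vartheta+2\pi,-x,-y_1)$. Along the closed curve $y=0$, $s=-6x^2$, $8x^3=\sin(\vartheta/2)$, the line $\lambda=\langle\partial_x\rangle$ is a Möbius bundle. We use no result of [S4].

### 4.3. Part 3

Let $d=2m$. Let $\mathcal E$ be Morava E-theory of height 2 at the prime 2. It is even periodic, complex oriented and $K(2)$-local, with $\mathcal E^0=W(\mathbb F_4)[[u_1]]$. Write $e(\xi)$ for the degree-zero Euler class of a complex bundle $\xi$. We first show that $\kappa_r$ is nonzero in $\mathcal E$-cohomology, and then produce a Morin map.

**Step 1: a test map.** The quadratic form with stabilizer $L$ is an $L$-fixed point of $J_\infty\setminus J_r$. It gives a map $BL^{C-K}\to\mathbf P_\infty\to\mathbf A_\infty$. Follow this by $\kappa_r$ and by the projection to the summand over $Y_m$. By Lemma 2.1, the composite is the zero-section map
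$$\zeta\colon BL^{C-K}\to BL^{C-K+\nu},\qquad \nu=(K\otimes C)\oplus W_r.$$
It suffices to show that $\zeta^*\ne0$.

**Step 2: an abelian subgroup.** Let $h\in O(m)$ be the identity if $m$ is odd, and a reflection if $m$ is even. Define $\eta\in L$ by $\eta(v_1,v_2)=(hv_2,v_1)$. Then $C(\eta)=\det_V(\eta)=-1$, so $\lambda(\eta)=1$.

Let $A$ be the subgroup generated by $\eta$ and $-1_V$. It is $\mathbb Z/2\times\mathbb Z/2$ for odd $m$ and $\mathbb Z/4\times\mathbb Z/2$ for even $m$. It lies in the index-two subgroup $L_0=\ker\lambda$.

Put $\omega=\nu\oplus C\oplus V$. Restricted to $A$, this is a sum of copies of $C$, $V$ and $V\otimes C$. The element $\eta$ acts by $-1$ on the first, and $-1_V$ acts by $-1$ on the other two. Hence $\omega^A=0$.

Consider the composite of $\zeta$ with two further zero-section maps:
$$BA^{-K-V}\longrightarrow BL^{C-K}\xrightarrow{\ \zeta\ }BL^{C-K+\nu}\longrightarrow BL^{C-K+\nu+\omega}.$$
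Since $K=V+\lambda$, we have
$$-K-V=\lambda-K_{\mathbb C},\qquad C-K+\nu+\omega=\lambda-K_{\mathbb C}+\omega_{\mathbb C}.$$
The composite includes along $\omega\oplus\omega=\omega_{\mathbb C}$. Under the complex Thom isomorphisms it therefore induces
$$\mathcal E^*(BL^\lambda)\to\mathcal E^*(BA^\lambda)=\mathcal E^{*-1}(BA),\qquad y\mapsto e(\omega_{\mathbb C})\cdot y|_A.\tag{4.1}$$

**Step 3: a class $y$.** The characters $\lambda$ and $C$ factor through $\pi_0L=O(1)\wr\mathbb Z/2$, the dihedral group of order 8. Its subgroup $\pi_0L_0$ has order 4, so it is abelian. The kernel of $C$ on $\pi_0L_0$ is the centre $\{1,z\}$ of $\pi_0L$.

Choose a complex character $\varphi$ of $\pi_0L_0$ with $\varphi(z)=-1$, and an element $g\in L\setminus L_0$. Conjugation by $g$ multiplies each noncentral element of $\pi_0L_0$ by $z$. Thus $\varphi^g=\varphi\otimes C$.

The sphere bundle of $\lambda$ over $BL$ is $BL_0$. Let $y\in\mathcal E^1(BL^\lambda)$ be the coboundary of $e(\varphi)\in\mathcal E^0(BL_0)$ for the pair $(D(\lambda),S(\lambda))$. After pulling back to $BL_0$, this pair becomes $BL_0\times(D^1,S^0)$, and $e(\varphi)$ becomes the pair $(e(\varphi),e(\varphi^g))$. So the image of $y$ under (4.1) is
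$$\pm\,e(\omega_{\mathbb C})\big(e(\varphi)-e(\varphi\otimes C)\big)\in\mathcal E^0(BA).\tag{4.2}$$

**Step 4: the class (4.2) is nonzero.** We use the character method of Hopkins–Kuhn–Ravenel. By [HKR, §5],
$$\mathcal E^0\big(B(\mathbb Z/2^k\times\mathbb Z/2)\big)=\mathcal E^0[[x_1,x_2]]/\big([2^k](x_1),[2](x_2)\big),$$
where $x_1,x_2$ are the Euler classes of generators of the character group.

Setting $u_1=0$ gives a formal group $F$ of height 2 over $W(\mathbb F_4)$. Its 4-torsion points form a group $(\mathbb Z/4)^2$ in the maximal ideal of the ring of integers $\mathcal O$ of a suitable finite extension. Choose an injective homomorphism $j$ from the character group of $A$ to this group.

Substituting for $x_1,x_2$ gives a ring homomorphism $\mathcal E^0(BA)\to\mathcal O$ that sends $e(\xi)$ to $j(\xi)$ for every character $\xi$. Since $\omega^A=0$, the image of $e(\omega_{\mathbb C})$ is a product of nonzero elements. Since $C|_A$ is nontrivial, $j(\varphi)\ne j(\varphi\otimes C)$. As $\mathcal O$ is a domain, (4.2) is nonzero. Hence $\kappa_r^*\neq0$.

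**Step 5: passing to a manifold.** The test map in Step 1 has cells of negative dimension, so it does not yet define a Morin map. We use Kuhn's theorem [Ku, §7]: for every spectrum $X$, the counit $\Sigma^\infty\Omega^\infty X\to X$ has a section after $K(2)$-localization. Hence $\mathcal E^*(\mathbf A_\infty)\to\mathcal E^*(\Omega^\infty\mathbf A_\infty)$ is injective. So some class $\kappa_r^*w$ is nonzero on $\Omega^\infty\mathbf A_\infty$.

This space has countable homotopy groups, so it is equivalent to an increasing union of finite complexes. The $\mathcal E$-cohomology groups of a finite complex are finitely generated over the profinite ring $\mathcal E^0$, so they are compact. The $\lim^1$ term in the Milnor sequence therefore vanishes, and $\kappa_r^*w$ is nonzero on some finite subcomplex $X_0$.

Let $N$ be the double of a smooth regular neighbourhood of $X_0$ in a high-dimensional Euclidean space. Then $N$ is closed and stably parallelizable, and it retracts onto $X_0$ up to homotopy. The composite $N\to X_0\to\Omega^\infty\mathbf A_\infty$ is a class in $\mathbf A_\infty^0(N)$ that $\kappa_r$ does not kill. By the bordism principle it is represented by the required Morin map. ∎

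## 5. Proof of Theorem C

In this section coefficients are in $\mathbb F_2$, and $P(X)$ is the Poincaré series of $X$.

The restriction $H^*(\mathbf A_r)\to H^*(\mathbf A_0)$ is onto, because the Thom class and the Stiefel–Whitney classes extend. Hence
$$P(\mathbf A_r)=t^{-d}(1-t)\beta_d+tP(Z_r).$$
We must show that $P(Z_r)=z_r$.

Let $\xi$ be a bundle of rank $k$ over $X$, and let $I$ be the series of $H^*(X)$ modulo the annihilator of $w_k(\xi)$. The Gysin sequence gives
$$P(S(\xi))=(1+t^{k-1})P(X)-t^{k-1}(1+t)I.\tag{5.1}$$
Write $F_{a,b}=BS(O(a)\times O(b))$. Its cohomology is $H^*(BO(a)\times BO(b))/(w_1+w_1')$, with series $(1-t)\beta_a\beta_b$.

### 5.1. The wreath product

Let $L=O(m)\wr\mathbb Z/2$, now for either parity of $d$. Let $c\in H^1(BL)$ be the class of the projection to $\mathbb Z/2$. We use the standard description of the cohomology of a wreath product [AM, Ch. IV]. If $\{x_i\}$ is a homogeneous basis of $H^*(BO(m))$, then $H^*(BL)$ has a basis consisting of:

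- the transfers of $x_i\otimes x_j$ for $i<j$, which are killed by $c$;
- the classes $c^k\mathcal P(x_i)$ for $k\ge0$, where $\mathcal P(x_i)$ restricts to $x_i\otimes x_i$.

Thus $P(BL)=\frac12(\beta_m^2+\phi_0)$, and $H^*(BL)/(c)$ is the subring of swap invariants in $H^*(BO(m)^2)$.

Let $u$ be the transfer of $w_1\otimes1$. Then $uc=0$, and the determinant of $\mathbb R^{2m}$ has class $u+mc$. Multiplication by $u$ is injective on $H^*(BL)/(c)$, and multiplication by $c$ is injective on the ideal $(c)$. So $u+c$ has zero annihilator, and the annihilator of $u$ is $(c)$.

Let $X_j\to BL$ be the double cover with class $u+jc$. By (5.1),
$$P(X_j)=\tfrac12(1-t)\beta_m^2+\tfrac12(1+t)\phi_j.\tag{5.2}$$
The double cover of $X_j$ with class $c$ is $F_{m,m}$. Applying (5.1) to it gives $I=\phi_j$. By the Gysin sequence we conclude:

$(*)$ The cokernel of the transfer $H^*(F_{m,m})\to H^*(X_j)$ has series $\phi_j$. The kernel of the pullback $H^*(X_j)\to H^*(F_{m,m})$ has series $t\phi_j$.

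### 5.2. The strata

The components of $Z_1$ are the spaces $F_{a,n-a}$ for $a<n/2$, together with a middle component when $d$ is odd. The group of the middle component consists of the elements of $L$ whose determinant equals the sign by which they change the form. So that component is $X_{m+1}$. By (5.2), $P(Z_1)=z_1$.

For $r\geq2$ put $D_r=Z_r\setminus Z_1$. By Lemma 2.1, $D_r\simeq S(W'_r)$ for finite $r$, and $D_\infty\simeq Y$.

Since $W_2'=\det V$, the components of $D_2$ are the spaces $F_{a,d-a}$ for $a<d/2$, together with $X_m$ when $d$ is even. Hence
$$P(D_2)=(1-t)\sigma_d+\begin{cases}0,&d\text{ odd},\\ \frac12(1+t)\phi_m,&d\text{ even}.\end{cases}\tag{5.3}$$

Let $r\ge3$. Over $Y_a$ with $a<d/2$, the bundle $W_r'$ has a trivial summand. Over $Y_m=BL$, for even $d$, its top Stiefel–Whitney class is
$$(u+mc)^{\lfloor r/2\rfloor}c^{\lfloor(r-1)/2\rfloor}=mc^{r-1}.\tag{5.4}$$
In (5.1) this gives $I=0$ for even $m$, and $I=\phi_0/(1+t)$ for odd $m$. Therefore
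$$P(D_r)=(1+t^{r-2})\sigma_d+\begin{cases}0,&d\text{ odd},\\ \frac12\big(1+(-1)^mt^{r-2}\big)\phi_0,&d\text{ even}.\end{cases}\tag{5.5}$$

### 5.3. Gluing the strata

The hypersurface $D_r\subset Z_r$ gives an exact sequence
$$\cdots\to H^{i-1}(D_r)\to H^i(Z_r)\to H^i(Z_1)\xrightarrow{\ \delta\ }H^i(D_r)\to\cdots.$$
Let $k$ and $k'$ be the series of the kernel and cokernel of $\delta$. Then
$$P(Z_r)=k+tk',\qquad k-k'=z_1-P(D_r).\tag{5.6}$$

Over $Y_a$ with $a<d/2$, the hypersurface is two-sided. It lies between the fold components of indices $a$ and $a+1$, and $\delta$ is the sum of the two restrictions. Over $Y_m$, for even $d$, it is one-sided with normal bundle $C$. There $\delta$ is restriction from $F_{m,m+1}$ to the double cover, followed by the transfer.

**The case $r=2$.** Each restriction $H^*(F_{a,n-a})\to H^*(F_{a,d-a})$ is onto. By induction on $a$, the image of $\delta$ contains $H^*(F_{a,d-a})$ for every $a<d/2$. So $k'=0$ for odd $d$. For even $d$, the cokernel of $\delta$ is that of the transfer $H^*(F_{m,m})\to H^*(X_m)$, so $k'=\phi_m$ by $(*)$. Substituting this and (5.3) in (5.6) gives $z_2$.

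**The case $r\ge3$.** Restriction to the component of index 0 maps $\ker\delta$ onto $H^*(BSO(n))$, because the classes $w_i(K)$ are defined on all of $Z_r$.

Suppose an element of $\ker\delta$ vanishes on that component. For $a<d/2$, the map $Y_a\to F_{a+1,d-a}$ is a projective bundle, so it is injective in cohomology. Also $D_r\to Y$ has a section over $Y_a$. By induction on $a$, the element vanishes on $F_{a,n-a}$ for every $a\le m$.

For even $d$ the element is therefore zero. For odd $d$ it is a class on $X_{m+1}$ that vanishes on $F_{m,m}$, and every such class lies in $\ker\delta$. By $(*)$,
$$k=(1-t)\beta_n+\begin{cases}t\phi_{m+1},&d\text{ odd},\\0,&d\text{ even}.\end{cases}$$
Now (5.6) gives $P(Z_r)=(1+t)k+t(P(D_r)-z_1)$. By (5.5), this equals $z_r$. ∎

**Corollary 5.1.** *If $4\mid d$ and $3\le r<\infty$, then $\mathbf A_r\to\mathbf A_\infty$ is onto in homology with coefficients in every field, although some Morin map is not Morin cobordant to an $A_r$-map.*

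*Proof.* In characteristic different from 2, use Theorem A. In characteristic 2, the top Stiefel–Whitney class of $W'_r$ vanishes on all of $Y$, by §5.2 and (5.4). So $\kappa_r$ is zero in homology by Lemma 2.1. The last assertion is Theorem B(3). ∎
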